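\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\dH}{\mathsf d_{\mathsf H}}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}

\title{The minimax risk of convex support estimation under Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ points are drawn uniformly from an unknown convex body in $\R^d$ and that each is recorded with an additive Gaussian error. Brunel, Klusowski and Yang showed that the body can be recovered in Hausdorff distance at the rate $\ln\ln n/\sqrt{\ln n}$. They also proved a lower bound of order $(\ln n)^{-2/\tau}$ for every $\tau\in(0,1)$, and left the gap open.

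We improve both bounds and show that the minimax rate is $(\ln\ln n/\ln n)^2$. More generally, we determine the minimax risk up to absolute constant factors for every sample size, every dimension $d\geq2$ and every noise level. The estimator locates supporting hyperplanes by testing the signs of polynomial statistics. The lower bounds use pairs of convex bodies with many equal moments.
\end{abstract}

\section{Preliminaries}

\subsection{Introduction}

When uniform points of a convex body are observed exactly, their convex hull is a good estimator of the body. Its Hausdorff error is at most of order $(\ln n/n)^{1/d}$ \cite{DW,Brunel}, and it is of order $n^{-1/d}$ for a fixed polytope \cite{Barany}. Under Gaussian measurement errors the hull grows without bound, and one faces a deconvolution problem. The univariate version, where the target is an endpoint, was studied by Goldenshluger and Tsybakov \cite{GT} using the sample maximum, and by Meister \cite{Meister} using moments.

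Brunel, Klusowski and Yang \cite{BKY} treated convex bodies in $\R^d$. They project the data on many directions, estimate each endpoint by a shifted maximum, and intersect the resulting half-spaces. This gives the rate $\ln\ln n/\sqrt{\ln n}$. Their minimax lower bound has order $(\ln n)^{-2/\tau}$ for any $\tau\in(0,1)$, and they leave the true rate as an open problem. A similar gap appears for manifolds in \cite{GPVW}. Later, Capitao-Miniconi, Gassiat and Leh\'ericy \cite{CGL} obtained the rate $1/\ln n$, up to a power of $\ln\ln n$, for compact supports that need not be convex. They allow unknown noise, under an identifiability condition, and their rate is nearly optimal in that setting. We know of no faster rate for general convex bodies.

We prove that for convex bodies in a ball of radius $R$, and a fixed noise level, the minimax risk has order
\[
R\left(\frac{d\,\ln\ln n}{\ln n}\right)^2
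\]
as $n\to\infty$, with absolute constants in both directions. This is a special case of the nonasymptotic formula \eqref{rate}--\eqref{main} below, which also describes the whole transition to the noiseless rate $Rn^{-1/d}$.

The reduction to endpoints is taken from \cite{BKY}. The gain comes from the classical fact that polynomials of degree $k$ resolve distances of order $k^{-2}$ near the end of an interval. The same fact is used for polynomial optimization in \cite{dKL,SL}. Polynomial estimates of the support function of a planar set from noisy moments appear in \cite{GS}. Pairing unbiased estimates of polynomials with moment matching is the method of \cite{LNS,CL}, and it is applied to Gaussian mixtures in \cite{WY}. Other borrowed tools are credited where they are used.

\subsection{Notation}

We write $\|x\|$ for the Euclidean norm, $B(a,r)$ for the closed ball, $\Sd$ for the unit sphere, $|A|$ for volume, and $\kappa_d=|B(0,1)|$. A convex body is a compact convex set with interior points, and $h_G(u)=\max_{x\in G}\langle u,x\rangle$ is its support function. The Hausdorff distance is $\dH$. For convex bodies it equals $\max_{u\in\Sd}|h_G(u)-h_{G'}(u)|$. The density of $\mathcal N(0,\sigma^2I_d)$ is $\phi_\sigma$.

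The letters $c$ and $C$ denote positive absolute constants, which may change from line to line unless they carry a subscript. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants only. In particular, they hide no dependence on $d$. The integers $1,2,4,\dots$ are called dyadic.

Let $T_k$ be the Chebyshev polynomial of degree $k$, and let $\xi(x)=\operatorname{arccosh}(1+x)$ for $x\geq 0$. The function $\xi$ is increasing and concave, with $\xi(0)=0$, and
\begin{equation}\label{cheb1}
1+k^2x\leq T_k(1+x)=\cosh(k\xi(x)),\qquad \xi(x)\leq\min\{\sqrt{2x},\,\ln(2+2x)\}.
\end{equation}
On $[-1,1]$ one has $|T_k^{(j)}|\leq T_k^{(j)}(1)$ for all $j\geq0$ \cite{Rivlin}. Taylor's formula therefore gives
\begin{equation}\label{cheb2}
|T_k(x+z)|\leq T_k(1+|z|),\qquad x\in[-1,1],\ z\in\mathbb C.
\end{equation}

\subsection{Model and outline}

Let $d\geq2$. We observe
\[
Y_j=X_j+\varepsilon_j,\qquad j=1,\dots,n,
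\]
where the $X_j$ are uniform on a convex body $G$, the $\varepsilon_j$ have law $\mathcal N(0,\sigma^2I_d)$ with $\sigma>0$ known, and all these vectors are independent. As in \cite{BKY}, $\mathcal K_{r,R}$ is the class of convex bodies that lie in $B(0,R)$ and contain some ball of radius $r$. Its minimax risk is
\[
\mathcal R_n(\mathcal K_{r,R})=\inf_{\hat G}\sup_{G\in\mathcal K_{r,R}}\E_G[\dH(\hat G,G)].
\]

The order of this risk depends on $n$, $d$ and $\sigma$ only through
\[
N=n^{1/d}\qquad\text{and}\qquad s=\sigma\sqrt d .
\]
Put $\lambda=\ln(eN)$, $\mu=\ln(e+sN/R)$ and $\nu=\ln(e+s^2\lambda/R^2)$, and define
\begin{equation}\label{rate}
\psi_n=\begin{cases}
\dfrac RN+\dfrac{s}{\mu^{3/2}} & \text{if } s^2\lambda\leq R^2\quad\text{(small noise)},\\[3mm]
R\min\left\{1,\dfrac{\nu^2}{\lambda^2}\right\} & \text{if } s^2\lambda>R^2\quad\text{(large noise)}.
\end{cases}
\end{equation}
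Our main result is that, for all $n\geq1$, $d\geq2$, $\sigma>0$ and $0<r\leq R/2$,
\begin{equation}\label{main}
c\,\psi_n\leq\mathcal R_n(\mathcal K_{r,R})\leq C\,\psi_n .
\end{equation}
If $d$, $\sigma$ and $R$ are fixed and $n\to\infty$, the large noise case applies and $\psi_n\sim R(d\ln\ln n/\ln n)^2$.

Section \ref{sec1d} constructs an estimator of an endpoint. Section \ref{secdd} uses it to estimate $G$ and then proves the lower bound. Section \ref{secdisc} gives a consequence for the moment problem. The proofs of Corollary \ref{upper} and of the lemmas are in Section \ref{secapp}.

\section{Estimation of an endpoint by polynomial sign tests}\label{sec1d}

In this section $Y_1,\dots,Y_n$ are independent copies of a real variable $Y=X+\varepsilon$, where $\varepsilon\sim\mathcal N(0,\sigma^2)$ is independent of $X$. The integer $d$ enters as a growth exponent, and $N$ and $s$ are as above.

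\begin{assumption}\label{A}
We have $|X|\leq R$ almost surely. If $\theta$ is the right endpoint of the support of $X$ and $F(t)=\PP[X\geq\theta-t]$, then $F(xt)\leq x^dF(t)$ for all $t>0$ and $x\geq1$.
\end{assumption}

For an integer $k\geq1$, let $\eta_k=2R/k^2$. Since $F(2R)=1$, the assumption implies
\begin{equation}\label{mass}
F(\eta_k)\geq k^{-2d}.
\end{equation}
Define
\[
q_k(t)=\frac1{1+t}\left(1-\frac{T_k(1-2t/k^2)}{T_k(1+2/k^2)}\right),\qquad g_k=(80q_k-1)\,q_k^{4d}.
\]
The bracket vanishes at $t=-1$, so $q_k$ is a polynomial of degree $k-1$. The sign of
\[
S_k(a)=\E\left[g_k\left(\frac{a-X}{\eta_k}\right)\right]
\]
reveals whether a point $a\geq\theta$ is close to $\theta$. Set $\beta=10^{-14d}$. We make no attempt to optimize numerical constants.

\begin{lemma}\label{sign}
Let Assumption \ref{A} hold, let $\theta\leq a\leq R$, and put $b=(a-\theta)/\eta_k$.
\begin{enumerate}
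\item[(i)] If $b\leq1$, then $S_k(a)\geq2\beta F(\eta_k)$.
\item[(ii)] If $b\geq250$, then $S_k(a)<0$. If $250\leq b\leq1000$, then $S_k(a)\leq-2\beta F(\eta_k)$.
\end{enumerate}
\end{lemma}

To estimate $S_k(a)$ without bias we add imaginary noise, as in \cite{Stefanski}. With $Z$ standard normal, let
\[
\tilde g_k(y)=\E\left[g_k\left(\frac{y+\ii\sigma Z}{\eta_k}\right)\right],\qquad y\in\R.
\]
This is an explicit polynomial with real coefficients.

\begin{lemma}\label{variance}
Let Assumption \ref{A} hold and let $\theta\leq a\leq R$. Then $\E[\tilde g_k(a-Y)]=S_k(a)$. If $\ell>0$ satisfies $80k\,\xi(s\sqrt\ell/R)\leq\ell$, then
\[
\E[\tilde g_k(a-Y)^2]\leq(Ce^{\ell})^dF(\eta_k).
\]
\end{lemma}

Call a dyadic integer $K$ \emph{admissible} if, for some $\ell>0$,
\begin{equation}\label{adm}
80K\,\xi(s\sqrt\ell/R)\leq\ell\qquad\text{and}\qquad C_0K^2e^\ell\leq N .
\end{equation}
Here $C_0\geq 240$ is an absolute constant fixed in the next proof. If an admissible integer exists, then $n\geq C_0^d\geq8d$, and we can form $8d-1$ disjoint blocks of observations with a common size of at least $n/(16d)$. Let $\hat S_k(a)$ be the median of the block averages of $\tilde g_k(a-Y_j)$. This is the median-of-means estimator \cite{NY}.

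Given a dyadic $k$ and a number $M\geq1$, put $\tau=M(32k^2)^{-d}$ and define $\hat\theta_{k,M}$ as follows.
\begin{itemize}
\item Start at $a=R$ and run the stages $k'=1,2,4,\dots,k$ in order.
\item At stage $k'$, as long as $\hat S_{k'}(a)<-\beta\tau$, replace $a$ by $a-\eta_{k'}$. Make at most $1000$ such steps.
\item Let $\hat\theta_{k,M}$ be the final value of $a$.
\end{itemize}

\begin{theorem}\label{endpoint}
Let Assumption \ref{A} hold, let $K$ be admissible, let $k\leq K$ be dyadic and let $M\geq1$. With probability at least $1-\frac18(k/K)^4M^{-2d}$, both of the following hold:
\begin{enumerate}
\item[(i)] $\hat\theta_{k,M}\geq\theta$;
\item[(ii)] if $F(\eta_k)\geq M(32k^2)^{-d}$, then $\hat\theta_{k,M}\leq\theta+250\eta_k$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Write $F_{k'}=F(\eta_{k'})$. Throughout stage $k'$, the current point lies on the grid $\{R,R-\eta_{k'},R-2\eta_{k'},\dots\}$. Let $\mathcal E$ be the event that
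\begin{equation}\label{good}
|\hat S_{k'}(a)-S_{k'}(a)|<\beta\max(F_{k'},\tau)
\end{equation}
for every dyadic $k'\leq k$ and every point $a$ of the corresponding grid in $[\theta,\theta+1000\eta_{k'}]$.

Fix such a pair $(k',a)$. Let $p$ be the probability that one block average deviates from $S_{k'}(a)$ by at least the right side of \eqref{good}. By Lemma \ref{variance} and Chebyshev's inequality, there is an absolute constant $C_1\geq1$ such that
\[
p\leq\frac{16d\,(Ce^\ell)^dF_{k'}}{n\beta^2\max(F_{k'},\tau)^2}\leq\frac{(C_1e^\ell/N)^d}{\max(F_{k'},\tau)} .
\]
By \eqref{mass}, $\max(F_{k'},\tau)\geq\sqrt{F_{k'}\tau}\geq\sqrt M\,(6kk')^{-d}$. Take $C_0=240C_1$. Then \eqref{adm} gives
\[
p\leq\frac1{\sqrt M}\left(\frac{kk'}{40K^2}\right)^d\leq\frac{k'}{40K\sqrt M}.
\]
If \eqref{good} fails, at least $4d$ of the $8d-1$ blocks deviate. This has probability at most $(4p)^{4d}\leq10^{-4}(k'/K)^4M^{-2d}$. Summing over at most $1001$ points per stage, and then over the stages, gives $\PP[\mathcal E^c]\leq\frac18(k/K)^4M^{-2d}$.

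Assume now that $\mathcal E$ holds. A step of stage $k'$ can take the current point below $\theta$ only from some $a\in[\theta,\theta+\eta_{k'})$. At such a point, Lemma \ref{sign} gives
\[
\hat S_{k'}(a)>2\beta F_{k'}-\beta\max(F_{k'},\tau)\geq-\beta\tau,
\]
so no step is made. This proves (i).

Under the hypothesis of (ii), $F_{k'}\geq\tau$ at every stage. If $250\eta_{k'}\leq a-\theta\leq1000\eta_{k'}$, then Lemma \ref{sign} and \eqref{good} give $\hat S_{k'}(a)<-\beta F_{k'}\leq-\beta\tau$. Hence a stage that starts with $a-\theta\leq1000\eta_{k'}$ ends with $a-\theta\leq250\eta_{k'}=1000\eta_{2k'}$. The first stage starts with $a-\theta\leq2R=\eta_1$, so (ii) follows by induction.
\end{proof}

For $M=1$, the hypothesis of (ii) always holds, by \eqref{mass}. Larger values of $M$ give a smaller failure probability, and they lose no accuracy when there is more mass near $\theta$. We use this to handle many directions at once without losing a logarithmic factor.

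\section{Application to convex supports and a matching lower bound}\label{secdd}

We return to the $d$-dimensional model, with $G\subseteq B(0,R)$. For $u\in\Sd$, the projections $\langle u,Y_j\rangle$ follow the model of Section \ref{sec1d} with $\theta=h_G(u)$. The function $F$ becomes
\[
F_u(t)=\frac{|G(u,t)|}{|G|},\qquad\text{where } G(u,t)=\{x\in G:\langle u,x\rangle\geq h_G(u)-t\}.
\]

\begin{lemma}\label{caps}
For every $u\in\Sd$, the variable $\langle u,X_1\rangle$ satisfies Assumption \ref{A}. Moreover, if $y,z\in G(u,\eta_k)$, then
\[
F_u(\eta_k)\geq\frac{\|y-z\|}{\eta_k}\,(2k^2)^{-d}.
\]
\end{lemma}

Let $k$ be dyadic and define $J$ by $2^J=4k^2$. For $1\leq j\leq J$, fix a $2^{-j}$-net $\mathcal N_j\subseteq\Sd$ of the sphere with at most $(3\cdot2^j)^d$ points. For $u\in\mathcal N_j$, let $\hat h_j(u)$ be the estimator $\hat\theta_{k,M}$ with $M=2^{j+1}$, computed from the projections on $u$. Set
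\[
\hat G_k=\{x\in B(0,R):\langle u,x\rangle\leq\hat h_j(u)\text{ for all }1\leq j\leq J\text{ and }u\in\mathcal N_j\}.
\]
If this set is empty, replace it by $\{0\}$.

\begin{theorem}\label{deviation}
Let $K$ be admissible and let $k\leq K$ be dyadic. For every convex body $G\subseteq B(0,R)$, with probability at least $1-\frac18(k/K)^4$,
\[
G\subseteq\hat G_k\qquad\text{and}\qquad\dH(\hat G_k,G)\leq\frac{600R}{k^2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{deviation}]
We have $\sum_{j\geq1}(3\cdot2^j)^d\,2^{-2d(j+1)}\leq1$. So, with the stated probability, the conclusions of Theorem \ref{endpoint} hold for all the $\hat h_j(u)$ at once. We work on this event and write $\eta=\eta_k$. Conclusion (i) gives $G\subseteq\hat G_k$.

Let $x\in\hat G_k\setminus G$, let $y$ be its nearest point in $G$, and put $u=(x-y)/\|x-y\|$. Then $\langle u,z-y\rangle\leq0$ for all $z\in G$. For each $j$, choose $u_j\in\mathcal N_j$ with $\|u_j-u\|\leq2^{-j}$, and $y_j\in G$ with $\langle u_j,y_j\rangle=h_G(u_j)$. The numbers $\Delta_j=h_G(u_j)-\langle u_j,y\rangle$ satisfy
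\begin{equation}\label{Delta}
0\leq\Delta_j=\langle u_j,y_j-y\rangle\leq\langle u_j-u,y_j-y\rangle\leq2^{-j}\|y_j-y\|.
\end{equation}
In particular, $\Delta_J\leq\eta/4$. Let $j$ be the smallest index with $\Delta_j\leq\eta/4$. We claim that
\begin{equation}\label{claim}
F_{u_j}(\eta)\geq2^{j+1}(32k^2)^{-d}.
\end{equation}

For $j=1$ this follows from \eqref{mass}. If $j\geq2$, then $\Delta_{j-1}>\eta/4$, so $\|y_{j-1}-y\|>2^{j-3}\eta$ by \eqref{Delta}. Let $z$ be the point of the segment $[y,y_{j-1}]$ at distance $2^{j-3}\eta$ from $y$. Since $\langle u_{j-1},z-y\rangle\geq0$ and $\|u_j-u_{j-1}\|\leq3\cdot2^{-j}$, we have $\langle u_j,z-y\rangle\geq-3\eta/8$. Thus both $y$ and $z$ lie in $G(u_j,\eta)$. Lemma \ref{caps} gives $F_{u_j}(\eta)\geq2^{j-3}(2k^2)^{-d}$, which implies \eqref{claim}.

Conclusion (ii) of Theorem \ref{endpoint} therefore applies to $\hat h_j(u_j)$. Since $\langle u_j,u\rangle\geq7/8$,
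\[
\tfrac78\|x-y\|\leq\langle u_j,x-y\rangle\leq\hat h_j(u_j)-\langle u_j,y\rangle\leq250\eta+\eta/4 .
\]
Hence $\|x-y\|\leq300\eta=600R/k^2$.
\end{proof}

To obtain a bound in expectation, we choose $k$ by a version of Lepski's rule \cite{Lepski}. Let $K$ be the largest admissible integer and put $\delta_k=600R/k^2$. Let $\hat k$ be the largest dyadic $k\leq K$ such that
\[
\dH(\hat G_{k'},\hat G_{2k'})\leq2\delta_{k'}\qquad\text{for all dyadic }k'<k .
\]
Set $\tilde G=\hat G_{\hat k}$. If no integer is admissible, set $\tilde G=\{0\}$.

\begin{corollary}\label{upper}
For every convex body $G\subseteq B(0,R)$, we have $\E_G[\dH(\tilde G,G)]\leq C\psi_n$.
\end{corollary}

\begin{remark}
Neither the estimator nor the bound involves the inner radius $r$. For fixed $d$, $\sigma$ and $R$, condition \eqref{adm} forces $K=O(\ln n)$. The half-spaces defining the sets $\hat G_k$ can then be computed in $n(\ln n)^{O(d)}$ arithmetic operations.
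\end{remark}

We now show that no estimator improves on Corollary \ref{upper} by more than an absolute constant factor.

\begin{theorem}\label{lower}
Let $n\geq1$, $d\geq2$, $\sigma>0$ and $0<r<R$.
\begin{enumerate}
\item[(i)] If $s^2\lambda>R^2$, then $\mathcal R_n(\mathcal K_{r,R})\geq c\min\{R-r,\psi_n\}$.
\item[(ii)] If $s^2\lambda\leq R^2$ and $r\leq R/2$, then $\mathcal R_n(\mathcal K_{r,R})\geq c\,\psi_n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{lower}]
For $G_0,G_1\in\mathcal K_{r,R}$, let $p_i=|G_i|^{-1}\one_{G_i}*\phi_\sigma$ be the density of one observation. If $n\|p_0-p_1\|_1\leq1$, the two laws of the sample are within total variation distance $1/2$. By the triangle inequality, the risks of any estimator at $G_0$ and at $G_1$ then add up to at least $\dH(G_0,G_1)/2$. This is Le Cam's two-point bound:
\begin{equation}\label{lecam}
n\|p_0-p_1\|_1\leq1\quad\Longrightarrow\quad\mathcal R_n(\mathcal K_{r,R})\geq\tfrac14\dH(G_0,G_1).
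\end{equation}
We check its hypothesis with a standard moment comparison (compare \cite{CL,WY}).

\begin{lemma}\label{tv}
Let $m\geq1$ be an integer. Suppose that $f\in L^1(\R^d)$ vanishes outside $B(0,\rho)$ and is orthogonal to all polynomials of degree less than $m$. Then
\[
\|f*\phi_\sigma\|_1\leq\|f\|_1\left(\frac{e\rho^2}{m\sigma^2}\right)^{m/2}.
\]
\end{lemma}

In the plane, rotating a regular $(m+1)$-gon about its center preserves its moments up to degree $m$, and can move it by order $m^{-2}$ in Hausdorff distance. The next lemma gives an analogue with the correct dependence on the dimension. For $1\leq d'\leq d/2$, identify $\R^d$ with $\mathbb C^{d'}\times\R^{d-2d'}$. The torus $\mathbb T^{d'}=\{z\in\mathbb C:|z|=1\}^{d'}$ acts by multiplication on the complex coordinates and fixes the others. Let $v$ be the unit vector whose complex coordinates equal $1/\sqrt{d'}$ and whose other coordinates vanish.

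\begin{lemma}\label{torus}
Let $m\geq d'$ be an integer and put $\delta=d'/(50m)$. There are a finite subgroup $\Gamma\subseteq\mathbb T^{d'}$ and an element $\omega\in\mathbb T^{d'}$ such that:
\begin{enumerate}
\item[(a)] for every $\Gamma$-invariant compact set $A$, the function $\one_A-\one_{\omega A}$ is orthogonal to all polynomials of degree at most $m$;
\item[(b)] $\|\omega v-\gamma v\|>\delta$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\emph{Large noise.} Let $m\geq d$, apply Lemma \ref{torus} with $d'=\lfloor d/2\rfloor\geq d/3$, and set
\begin{equation}\label{pair}
G_0=\conv\big(B(0,r)\cup\{R\gamma v:\gamma\in\Gamma\}\big),\qquad G_1=\omega G_0 .
\end{equation}
These bodies belong to $\mathcal K_{r,R}$ and have the same moments up to degree $m$. We have $h_{G_1}(\omega v)=R$, whereas $h_{G_0}(\omega v)\leq\max\{r,R(1-\delta^2/2)\}$. Therefore
\begin{equation}\label{sep}
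\dH(G_0,G_1)\gtrsim\min\{R-r,\;R(d/m)^2\}.
\end{equation}
Put $y=s^2\lambda/R^2>1$, so that $\nu=\ln(e+y)$. Take $m=dt$ with $t=\lceil C_2\lambda/\nu\rceil$. If the absolute constant $C_2\geq4$ is large enough, then
\[
\frac{m\sigma^2}{eR^2}\geq\frac{C_2\,y}{e\ln(e+y)}\geq\sqrt{e+y}=e^{\nu/2}.
\]
Lemma \ref{tv} now gives $\|p_0-p_1\|_1\leq2e^{-m\nu/4}\leq2e^{-d\lambda}\leq1/n$. Since $t\lesssim\max\{1,\lambda/\nu\}$, part (i) follows from \eqref{lecam} and \eqref{sep}.

\emph{Small noise.} Here the two bodies will differ only inside a small ball. We first perturb the unit ball near one pole, and then attach a scaled copy to a large body.

\begin{lemma}\label{local}
Let $m\geq d\geq2$ be integers and write $B=B(0,1)$. There are convex bodies $D_0,D_1$ such that:
\begin{enumerate}
\item[(a)] $B\cap\{x_d\leq1/2\}\subseteq D_i\subseteq B$ for $i=0,1$;
\item[(b)] in some direction, their radial functions differ by at least $c(d/m)^2$;
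\item[(c)] $\one_{D_0}-\one_{D_1}=f+\tilde f$, where $|f|\leq\one_B$, $f$ is orthogonal to all polynomials of degree less than $m$, and $\|\tilde f\|_1\leq\kappa_de^{-m/30}$.
\end{enumerate}
\end{lemma}

Let $0<\rho\leq R/2$ and let $e_d$ be the last coordinate vector. Define
\[
H=\conv\big(\rho B\cup B(-Re_d,R/2)\big)\cap\{x_d\leq\rho/2\},\qquad G_i=H\cup\rho D_i .
\]
We check that $G_i$ is convex. Every $z\in H$ satisfies $\|z+tRe_d\|\leq\rho+tR/2$ for some $t\in[0,1]$. If $z_d=\rho/2$, squaring gives $\|z\|\leq\rho$, so $z\in\rho D_i$ by (a). Now take $x\in H$ and $y\in\rho D_i\setminus H$, so that $y_d>\rho/2$. The segment $[x,y]$ meets the hyperplane $\{x_d=\rho/2\}$ at a point $z\in H$. Then $[x,z]\subseteq H$ and $[z,y]\subseteq\rho D_i$, as required.

We also have $B(-Re_d,R/2)\subseteq G_i\subseteq B(-Re_d/2,R)$. After a common translation, which affects none of the distances below, both bodies belong to $\mathcal K_{r,R}$.

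Note that $G_i\cap\rho B=\rho D_i$, and that $G_0$ and $G_1$ agree outside $\rho B$. Let $u$ be the direction in (b). Exchanging the indices if necessary, let $t_0<t_1$ be the radial functions of $\rho D_0$ and $\rho D_1$ at $u$. Then $t_0u\in\partial G_0$ and $t_1u\in G_1$. Let $w$ be an outer unit normal to $G_0$ at $t_0u$. Since $G_0\supseteq B(0,\rho/2)$ and $t_0\leq\rho$, we have $\langle w,u\rangle\geq1/2$. Consequently,
\begin{equation}\label{sep2}
\dH(G_0,G_1)\geq h_{G_1}(w)-h_{G_0}(w)\geq\frac{t_1-t_0}2\gtrsim\rho\,(d/m)^2 .
\end{equation}

Let $\Delta=\|(\one_{G_0}-\one_{G_1})*\phi_\sigma\|_1$. The volumes of $G_0$ and $G_1$ differ by at most $\Delta$, so $\|p_0-p_1\|_1\leq2\Delta/|G_0|$. We have $|G_0|\geq\kappa_d(R/2)^d$ and $\Delta\leq\kappa_d\rho^d$. Bounding $\Delta$ also by (c) and Lemma \ref{tv}, we obtain
\begin{equation}\label{tv2}
n\|p_0-p_1\|_1\leq2\left(\frac{2N\rho}R\right)^d\min\left\{1,\ \left(\frac{e\rho^2}{m\sigma^2}\right)^{m/2}+e^{-m/30}\right\}.
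\end{equation}

We make two choices of $(\rho,m)$. For $\rho=R/(4N)$ and $m=d$, the right side of \eqref{tv2} is at most $1$. By \eqref{lecam} and \eqref{sep2}, $\mathcal R_n(\mathcal K_{r,R})\gtrsim R/N$.

Next take $\rho=s\sqrt\mu/4$ and $m=d\lceil60\mu\rceil$. Since $s\leq R/\sqrt\lambda\leq R$, we have $\mu\leq\ln(e+N)\leq2\lambda$, and hence $\rho\leq R/2$. Moreover $e\rho^2/(m\sigma^2)\leq1/e$, so the minimum in \eqref{tv2} is at most $2e^{-m/30}\leq2e^{-2d\mu}$. Finally, $2N\rho/R=\frac12(sN/R)\sqrt\mu\leq\frac12e^{2\mu}$. The right side of \eqref{tv2} is thus at most $4\cdot2^{-d}\leq1$, and $\mathcal R_n(\mathcal K_{r,R})\gtrsim s\mu^{-3/2}$. The two bounds together prove (ii).
\end{proof}

Combining Corollary \ref{upper} and Theorem \ref{lower} gives the main result.

\begin{corollary}
The bounds \eqref{main} hold for all $n\geq1$, $d\geq2$, $\sigma>0$ and $0<r\leq R/2$. Moreover, for any fixed $d\geq2$, $\sigma>0$ and $0<r<R$, and all sufficiently large $n$,
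\[
cR\left(\frac{d\,\ln\ln n}{\ln n}\right)^2\leq\mathcal R_n(\mathcal K_{r,R})\leq CR\left(\frac{d\,\ln\ln n}{\ln n}\right)^2 .
\]
\end{corollary}

\section{Discussion}\label{secdisc}

\subsection{Convex bodies with the same moments}

Kousholt and Schulte \cite{KS} ask how well finitely many moments determine a convex body, and they bound the area of the symmetric difference in the plane. Our lemmas give the sharp order in Hausdorff distance, in every dimension.

\begin{theorem}\label{moments}
Let $m\geq d\geq2$. Consider all pairs of convex bodies $G,G'\subseteq B(0,R)$ whose uniform distributions have the same moments up to degree $m$. Over these pairs,
\[
\sup\dH(G,G')\asymp R\,(d/m)^2 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{moments}]
The lower bound is \eqref{sep}, for the pair \eqref{pair} with $r=R/2$. For the upper bound, take $k=1+\lfloor m/(4d+1)\rfloor\geq m/(5d)$. Then $g_k$ has degree at most $m$, so in each direction $u$ the two bodies give the same function $S_k$. Suppose that $h_G(u)\geq h_{G'}(u)+250\eta_k$. By Lemmas \ref{sign} and \ref{caps}, $S_k(h_G(u))$ is positive for $G$ and negative for $G'$, a contradiction. By symmetry, $\dH(G,G')\leq250\eta_k\leq12500R(d/m)^2$.
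\end{proof}

\subsection{Remaining questions}

Our estimator uses the outer radius $R$, which the shifted maxima of \cite{BKY} do not need, and its numerical constants are far too large for practical use. We have not determined the exact asymptotic constant in the risk, nor the dependence on $r$ as $r/R\to1$. We also leave open whether the same rate is attainable when $\sigma$ is unknown.

\section{Appendix}\label{secapp}

\subsection{Proof of Corollary \ref{upper}}

Suppose first that an admissible integer exists, and let $K$ be the largest one. Let $k^*$ be the largest dyadic $k\leq K$ such that $\dH(\hat G_{k'},G)\leq\delta_{k'}$ for all dyadic $k'\leq k$. It exists because $\delta_1\geq2R$. The triangle inequality gives $\hat k\geq k^*$, and then
\[
\dH(\tilde G,G)\leq\delta_{k^*}+2\delta_{k^*}\left(1+\tfrac14+\tfrac1{16}+\cdots\right)\leq4\delta_{k^*}.
\]
For dyadic $k<K$, Theorem \ref{deviation} applied to $2k$ gives $\PP_G[k^*=k]\leq2(k/K)^4$. Summing over these $k$,
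\begin{equation}\label{riskK}
\E_G[\dH(\tilde G,G)]\leq4\delta_K\Big(1+2\sum_{k<K}(k/K)^2\Big)\leq\frac{4000R}{K^2}.
\end{equation}

Let $c_1\in(0,1)$ be a small absolute constant. If $\psi_n>c_1R$, the corollary follows from $\dH(\tilde G,G)\leq2R$. Otherwise, let $K'$ be the largest dyadic integer with $K'^2\leq c_1R/\psi_n$. Then $R/K'^2\leq4\psi_n/c_1$. By \eqref{riskK}, it suffices to show that $K'$ is admissible.

In the small noise case, take $\ell=\mu/2$ and put $y=sN/R$. By \eqref{cheb1} and the bound $\psi_n\geq s\mu^{-3/2}$,
\[
K'\xi(s\sqrt\ell/R)\leq\left(\frac{2c_1s\sqrt\mu}{\psi_n}\right)^{1/2}\leq\sqrt{2c_1}\,\mu .
\]
Also,
\[
\frac{K'^2e^\ell}N\leq\frac{c_1\sqrt{e+y}}{1+y\,(\ln(e+y))^{-3/2}}\leq Cc_1 .
\]

In the large noise case, $\psi_n<R$ implies $\psi_n=R\nu^2/\lambda^2$, so $K'\leq\sqrt{c_1}\,\lambda/\nu$. Take $\ell=\lambda/2$. Since $\xi(x)\leq\ln(2+2x)\leq2\ln(e+x^2)$ and $\nu\geq1$,
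\[
K'\xi(s\sqrt\ell/R)\leq2\sqrt{c_1}\,\lambda,\qquad\frac{K'^2e^\ell}N\leq c_1\lambda^2e^{1-\lambda/2}\leq Cc_1 .
\]
In both cases \eqref{adm} holds when $c_1$ is small enough. \qed

\subsection{Proofs of the intermediate lemmas}

\paragraph{Proof of Lemma \ref{sign}:}
Write $q=q_k$ and $\eta=\eta_k$. By \eqref{cheb1}, $T_k(1+2/k^2)\geq3$. Hence
\begin{equation}\label{q}
\frac2{3(1+t)}\leq q(t)\leq\frac4{3(1+t)},\qquad0\leq t\leq k^2 .
\end{equation}
Put $V=(\theta-X)/\eta$ and $W=(a-X)/\eta=b+V$, so that $0\leq V\leq W\leq k^2$. By Assumption \ref{A},
\begin{equation}\label{envelope}
\E[(1+W)^{-2d}]\leq\E[\max(1,V)^{-2d}]=\int_1^\infty2d\,t^{-2d-1}F(t\eta)\,dt\leq2F(\eta).
\end{equation}
Let $A_j=\E[q(W)^j]>0$, so that $S_k(a)=80A_{4d+1}-A_{4d}$. Restricting to the event $V\leq1$ gives
\begin{equation}\label{A4d}
A_{4d}\geq\left(\frac2{3(2+b)}\right)^{4d}F(\eta).
\end{equation}
For $b\leq1000$, this is at least $1503^{-4d}F(\eta)\geq4\beta F(\eta)$.

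Suppose $b\leq1$. Then $A_{4d}\geq(2/9)^{4d}F(\eta)$ by \eqref{A4d}, while $A_{2d}\leq2(4/3)^{2d}F(\eta)$ by \eqref{q} and \eqref{envelope}. By the Cauchy--Schwarz inequality, the ratios $A_{j+1}/A_j$ are nondecreasing. Therefore
\[
\frac{A_{4d+1}}{A_{4d}}\geq\left(\frac{A_{4d}}{A_{2d}}\right)^{1/(2d)}\geq\frac1{27\sqrt2}>\frac1{40}.
\]
Thus $S_k(a)\geq A_{4d}$, which proves (i). If $b\geq250$, then $80q(W)\leq1/2$ by \eqref{q}. Thus $S_k(a)\leq-A_{4d}/2$, which proves (ii). \qed

\paragraph{Proof of Lemma \ref{variance}:}
Keep the preceding notation. Let $\zeta=-\varepsilon+\ii\sigma Z$, with $Z$ independent of $(X,\varepsilon)$. Then
\[
\tilde g_k(a-Y)=\E[g_k(W+\zeta/\eta)\mid X,\varepsilon].
\]
The variable $\zeta$ is independent of $W$, and its law is invariant under rotations of $\mathbb C$. Hence $\E[\zeta^j]=0$ for $j\geq1$, and expanding $g_k$ about $W$ gives $\E[\tilde g_k(a-Y)]=S_k(a)$.

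For $x\geq0$, put $Q(x)=T_k(1+2x/k^2)\geq1+x$. We claim that
\begin{equation}\label{complex}
|q(t+z)|\leq\frac{4Q(|z|)^2}{1+t},\qquad0\leq t\leq k^2,\ z\in\mathbb C .
\end{equation}
If $|1+t+z|\geq1$, then $1+t\leq|1+t+z|(1+|z|)$. By \eqref{cheb2},
\[
|q(t+z)|\leq\frac{1+Q(|z|)/3}{|1+t+z|}\leq\frac{4Q(|z|)(1+|z|)}{3(1+t)},
\]
which gives \eqref{complex}. For the remaining case, note that on the circle $|w+1|=1$ we have $|w|\leq2$, so
\[
|q(w)|\leq1+Q(2)/3\leq1+\cosh(\sqrt8)/3\leq4 .
\]
By the maximum principle, $|q(t+z)|\leq4$ whenever $|1+t+z|<1$. In that case $1+t\leq1+|z|\leq Q(|z|)$, so \eqref{complex} holds again.

Now $Q(|\zeta|/\eta)=T_k(1+|\zeta|/R)\leq e^{k\xi(|\zeta|/R)}$. Since $16d+4\leq20d$, inequality \eqref{complex} yields
\[
|g_k(W+\zeta/\eta)|^2\leq C^d\,(1+W)^{-2d}\exp\big(20dk\,\xi(|\zeta|/R)\big).
\]
By concavity, $\xi(xy)\leq\max(1,x)\xi(y)\leq(1+x^2)\xi(y)$ for $x,y\geq0$. Hence
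\[
20dk\,\xi(|\zeta|/R)\leq20dk\,\xi(s\sqrt\ell/R)\left(1+\frac{|\zeta|^2}{\sigma^2d\ell}\right)\leq\frac{d\ell}4+\frac{|\zeta|^2}{4\sigma^2}.
\]
We have $\E[\exp(|\zeta|^2/(4\sigma^2))]=2$. The lemma follows from Jensen's inequality, the independence of $W$ and $\zeta$, and \eqref{envelope}. \qed

\paragraph{Proof of Lemma \ref{caps}:}
Choose $x^*\in G$ with $\langle u,x^*\rangle=h_G(u)$. For $x\geq1$, the homothety with center $x^*$ and ratio $1/x$ maps $G(u,xt)$ into $G(u,t)$. This gives Assumption \ref{A}.

In particular, $G'=x^*+k^{-2}(G-x^*)$ lies in $G(u,\eta_k)$, and its diameter is at most $\eta_k$. Choose $1+\lfloor\|y-z\|/\eta_k\rfloor$ points $w$ on $[y,z]$, spaced $\eta_k$ apart. The sets $(G'+w)/2$ lie in the convex set $G(u,\eta_k)$ and have disjoint interiors. Each has volume $(2k^2)^{-d}|G|$. \qed

\paragraph{Proof of Lemma \ref{tv}:}
Put $y=\rho^2/\sigma^2$. If $y>m$, use $\|f*\phi_\sigma\|_1\leq\|f\|_1$. Suppose $y\leq m$. By the Cauchy--Schwarz inequality and a Gaussian integration,
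\[
\|f*\phi_\sigma\|_1^2\leq\int\frac{(f*\phi_\sigma)^2}{\phi_\sigma}=\iint f(x)f(x')\,e^{\langle x,x'\rangle/\sigma^2}dx\,dx' .
\]
In the series of the exponential, the terms of order less than $m$ integrate to zero. The others contribute at most $\|f\|_1^2$ times
\[
\sum_{j\geq m}\frac{y^j}{j!}\leq\left(\frac ym\right)^m\sum_{j\geq0}\frac{m^j}{j!}=\left(\frac{ey}m\right)^m .
\]
Taking square roots proves the lemma. \qed

\paragraph{Proof of Lemma \ref{torus}:}
We find $\Gamma$ by the counting argument used for lattice rules in numerical integration \cite{SJ}. Let $\Lambda=\{\alpha\in\mathbb Z^{d'}:\sum_j|\alpha_j|\leq m\}$. Its cardinality satisfies
\[
m<\#\Lambda\leq2^{d'}\binom{m+d'}{d'}\leq(4em/d')^{d'} .
\]
By Bertrand's postulate there is a prime $P$ with $\#\Lambda<P\leq2\,\#\Lambda$. Each nonzero $\alpha\in\Lambda$ is nonzero modulo $P$, so it is orthogonal modulo $P$ to a fraction $1/P$ of the vectors in $(\mathbb Z/P\mathbb Z)^{d'}$. Hence some vector $a$ satisfies $\langle\alpha,a\rangle\not\equiv0\pmod P$ for all nonzero $\alpha\in\Lambda$. Let $\Gamma$ be generated by $(e^{2\pi\ii a_j/P})_{j\leq d'}$. Then $\#\Gamma\leq P\leq(8em/d')^{d'}$.

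Consider a monomial of degree at most $m$ in the complex coordinates, their conjugates and the real coordinates. The action of $\omega\in\mathbb T^{d'}$ multiplies it by $\prod_j\omega_j^{\alpha_j}$, for some $\alpha\in\Lambda$. If $\alpha=0$, its integrals over $A$ and $\omega A$ agree. If $\alpha\neq0$, the generator of $\Gamma$ multiplies it by a number other than $1$, so its integrals over the $\Gamma$-invariant sets $A$ and $\omega A$ both vanish. Thus (a) holds for every $\omega$.

Now draw $\omega$ uniformly from $\mathbb T^{d'}$. We have $|e^{\ii t}-1|\geq2|t|/\pi$ for $|t|\leq\pi$. For each $\gamma$, Markov's inequality therefore gives
\[
\PP[\|\omega v-\gamma v\|\leq\delta]\leq\left(e^{1/2}\,\E\big[e^{-|\omega_1-1|^2/(2\delta^2)}\big]\right)^{d'}\leq\left(\delta\sqrt{e\pi/8}\right)^{d'}\leq(2\delta)^{d'} .
\]
The sum over $\gamma\in\Gamma$ is at most $(16e/50)^{d'}<1$, so some $\omega$ satisfies (b). \qed

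\paragraph{Proof of Lemma \ref{local}:}
\emph{The case $d\geq3$.} Apply Lemma \ref{torus} with $d'=\lfloor(d-1)/2\rfloor\geq d/4$, so that the torus fixes $e_d$. Let $u=\frac12v+\frac{\sqrt3}2e_d$, and set
\[
D_0=\{x\in B:\langle x,\gamma u\rangle\leq1-\delta^2/8\text{ for all }\gamma\in\Gamma\},\qquad D_1=\omega D_0 .
\]
A point of $B\setminus D_0$ is within distance $\delta/2$ of some $\gamma u$, so its last coordinate exceeds $\sqrt3/2-\delta/2>1/2$. This gives (a) for both bodies. Since $\|\omega u-\gamma u\|>\delta/2$ for all $\gamma\in\Gamma$, we have $\omega u\in D_0$. The radial function of $D_1$ at $\omega u$ equals that of $D_0$ at $u$, which is $1-\delta^2/8$. This gives (b). Finally, $D_0$ is $\Gamma$-invariant, so (c) holds with $\tilde f=0$.

\emph{The case $d=2$.} No nontrivial rotation fixes $e_2$, so we instead change the phase of an oscillating boundary near $e_2$. Write directions as $(\sin t,\cos t)$ with $|t|\leq\pi$, and define
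\[
w(z)=\frac{z^m}2\left(\frac{1+z}2\right)^{2m},\qquad b_0(z)=z^{4m},\qquad b_1(z)=\frac{z^{4m}+w(z)}{1+w(z)} .
\]
On the closed unit disc, $|w|\leq1/2$. Thus $b_0$ and $b_1$ are holomorphic in a neighborhood of the disc, and both vanish to order at least $m$ at $0$. For $z=e^{\ii t}$ we have $w=\frac12z^{2m}\cos^{2m}(t/2)$, so $w=z^{4m}\bar w$ and $b_1=z^{4m}(1+\bar w)/(1+w)$. Hence, on the circle,
\begin{equation}\label{blaschke}
|b_0|=|b_1|=1,\qquad b_1-b_0=\frac{w(1-z^{4m})}{1+w},\qquad|b_1-b_0|\leq2\cos^{2m}(t/2).
\end{equation}

Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[-\pi/8,\pi/8]$ and to $0$ outside $[-\pi/4,\pi/4]$. For an absolute constant $c_2\in(0,1/8]$, put
\[
\varrho_i(t)=1-\frac{c_2}{m^2}\big(1-\re b_i(e^{\ii t})\big),\qquad r_i(t)=1-\chi(t)\big(1-\varrho_i(t)\big).
\]
Let $L_i$ and $D_i$ be the star-shaped sets with radial functions $\varrho_i$ and $r_i$, respectively. Both functions take values in $[3/4,1]$.

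The polynomial $w$ has degree $3m$ and nonnegative coefficients with sum $1/2$. So the $j$th derivative of $w(e^{\ii t})$ is bounded by $(3m)^j/2$. Since $|1+w|\geq1/2$, the first two derivatives of $b_i(e^{\ii t})$ are bounded by $Cm$ and $Cm^2$. Hence $|r_i''|\leq Cc_2$, and we fix $c_2$ so that this is at most $3/4$. Then $r_i^2+2r_i'^2-r_ir_i''\geq0$, which is the condition for $D_i$ to be convex.

A point of $B\setminus D_i$ has $|t|\leq\pi/4$ and norm greater than $3/4$, so its second coordinate exceeds $1/2$. This proves (a).

At $t=\pi/(4m)\leq\pi/8$, we have $\chi(t)=1$, $z^{4m}=-1$ and $w=\ii y$, where $y=\frac12\cos^{2m}(\pi/(8m))\in[0.4,0.5]$. By \eqref{blaschke}, $\re(b_1-b_0)=2y^2/(1+y^2)\geq1/4$. Thus $r_1(t)-r_0(t)\geq c_2/(4m^2)$, which proves (b).

For (c), take $f=\one_{L_0}-\one_{L_1}$. If $Q$ is a homogeneous polynomial of degree $j<m$, then
\[
\int_{L_i}Q=\frac1{j+2}\int_{-\pi}^\pi Q(\sin t,\cos t)\,\varrho_i(t)^{j+2}\,dt .
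\]
Since $\re b_i=(b_i+b_i^{-1})/2$ on the circle, $\varrho_i^{j+2}$ is a Laurent polynomial in $b_i$ whose coefficients do not depend on $i$. The positive powers of $b_i$ contain only Fourier frequencies at least $m$. The negative powers are their conjugates, and contain only frequencies at most $-m$. The frequencies of $Q(\sin t,\cos t)$ lie strictly between $-m$ and $m$. Only the constant term of the Laurent polynomial contributes, and so $\int fQ=0$.

Finally, $\tilde f=\one_{D_0}-\one_{D_1}-f$ vanishes in the sector $|t|\leq\pi/8$. Since $|r_0-r_1|\leq|\varrho_0-\varrho_1|$, the bound \eqref{blaschke} gives
\[
\|\tilde f\|_1\leq2\int_{\pi/8\leq|t|\leq\pi}|\varrho_0-\varrho_1|\,dt\leq8\pi c_2\cos^{2m}(\pi/16)\leq\pi e^{-m/30}.
\]
As $\kappa_2=\pi$, this proves (c). \qed

\begin{thebibliography}{99}

\bibitem{Barany} I. B\'ar\'any. Intrinsic volumes and $f$-vectors of random polytopes. \emph{Math. Ann.} 285, 1989.

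\bibitem{Brunel} V.-E. Brunel. Uniform behaviors of random polytopes under the Hausdorff metric. \emph{Bernoulli} 25, 2019.

\bibitem{BKY} V.-E. Brunel, J. M. Klusowski and D. Yang. Estimation of convex supports from noisy measurements. \emph{Bernoulli} 27, 2021. arXiv:1804.09879.

\bibitem{CL} T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 2011.

\bibitem{CGL} J. Capitao-Miniconi, \'E. Gassiat and L. Leh\'ericy. Support and distribution inference from noisy data. arXiv:2304.09452.

\bibitem{dKL} E. de Klerk and M. Laurent. Worst-case examples for Lasserre's measure-based hierarchy for polynomial optimization on the hypercube. arXiv:1804.05524.

\bibitem{DW} L. D\"umbgen and G. Walther. Rates of convergence for random approximations of convex sets. \emph{Adv. in Appl. Probab.} 28, 1996.

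\bibitem{GPVW} C. R. Genovese, M. Perone-Pacifico, I. Verdinelli and L. Wasserman. Manifold estimation and singular deconvolution under Hausdorff loss. \emph{Ann. Statist.} 40, 2012.

\bibitem{GS} A. Goldenshluger and V. Spokoiny. On the shape-from-moments problem and recovering edges from noisy Radon data. \emph{Probab. Theory Related Fields} 128, 2004.

\bibitem{GT} A. Goldenshluger and A. Tsybakov. Estimating the endpoint of a distribution in the presence of additive observation errors. \emph{Statist. Probab. Lett.} 68, 2004.

\bibitem{KS} A. Kousholt and J. Schulte. Reconstruction of convex bodies from moments. arXiv:1605.06362.

\bibitem{Lepski} O. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 1990.

\bibitem{LNS} O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 1999.

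\bibitem{Meister} A. Meister. Support estimation via moment estimation in presence of noise. \emph{Statistics} 40, 2006.

\bibitem{NY} A. S. Nemirovsky and D. B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{Rivlin} T. J. Rivlin. \emph{Chebyshev Polynomials}, second edition. Wiley, 1990.

\bibitem{SJ} I. H. Sloan and S. Joe. \emph{Lattice Methods for Multiple Integration}. Oxford University Press, 1994.

\bibitem{SL} L. Slot and M. Laurent. Improved convergence analysis of Lasserre's measure-based upper bounds for polynomial minimization on compact sets. arXiv:1905.08142.

\bibitem{Stefanski} L. A. Stefanski. Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \emph{Comm. Statist. Theory Methods} 18, 1989.

\bibitem{WY} Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48, 2020.

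\end{thebibliography}

\end{document}
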